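\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sd}{ssd}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\revstack}{revstack}

\begin{document}
\title{Short Proofs of the Average Depth Bounds and Fertility Monotonicity for Stack-Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s$ be West's stack-sorting map, and let $\mathcal D_n$ be the mean number of passes of $s$ required to sort an element of $S_n$. Defant showed that $\mathcal D_n/n$ asymptotically lies between the Golomb--Dickman constant $\lambda\approx 0.62433$ and $\frac35(7-8\log2)\approx0.87289$. He also showed that $|s^{-1}(\sigma)|<|s^{-1}(s(\sigma))|$ unless $\sigma$ is the identity. We give short proofs of both theorems. The two bounds come from one observation about a single pass through the stack, and the upper bound improves to $1/(6\log 2-3)\approx0.86290$. The second theorem comes from an explicit injection. As by-products, we obtain a short proof of Zhang's theorem that $\mathcal D_n/n$ converges and a proof of Defant's monotonicity conjecture for revstack-sorting.
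\end{abstract}

\maketitle

\section{Introduction}

The stack-sorting map $s$ is West's deterministic version \cite{West} of a sorting procedure of Knuth \cite{Knuth}. It acts on \emph{permutations}, by which we mean finite words of distinct positive integers; $S_n$ is the set of those whose entries form $[n]=\{1,\ldots,n\}$. To compute $s(\pi)$, start with an empty stack and read the entries of $\pi$ from left to right. \emph{Reading} $x$ means popping to the output all stack entries smaller than $x$ and then pushing $x$. The stack is therefore always increasing from top to bottom. Once every entry has been read, pop whatever remains. The output is $s(\pi)$. The largest entry $m$ empties the stack when it is read and is the last entry to leave, so
\begin{equation}\label{EqRec}
s(LmR)=s(L)\,s(R)\,m.
\end{equation}

The \emph{stack-sorting depth} $\sd(\pi)$ is the least $t\geq0$ for which $s^t(\pi)$ is increasing. Let $\mathcal D_n$ be its mean over $S_n$. West \cite{West} showed that $\mathcal D_n/n$ is asymptotically between $0.23$ and $1$, and he conjectured that it converges. The first of the two main theorems of Defant's paper \cite{Defant} narrows this range. We prove it with a slightly smaller upper bound.

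\begin{theorem}\label{Thm1}
With $\lambda\approx0.62433$ denoting the Golomb--Dickman constant,
\[\lambda\leq\liminf_{n\to\infty}\frac{\mathcal D_n}{n}\leq\limsup_{n\to\infty}\frac{\mathcal D_n}{n}\leq\frac{1}{6\log2-3}<\frac35(7-8\log 2).\]
\end{theorem}

The last two constants are approximately $0.86290$ and $0.87289$; the latter is Defant's. Zhang \cite{Zhang} has since proved West's conjecture and, by computation, raised the lower bound to $0.724182$. His proof rests on a hook length formula for stack-sorting tableaux \cite{ZhangTab} and on \cite[Proposition~2.9]{Defant}. It leaves the upper bound unchanged.

The \emph{fertility} of $\sigma$ is the number $|s^{-1}(\sigma)|$. The second main theorem of \cite{Defant} says that applying $s$ increases it.

\begin{theorem}\label{Thm2}
If $\sigma\in S_n$, then $|s^{-1}(\sigma)|\leq|s^{-1}(s(\sigma))|$. The two sides agree exactly when $\sigma=12\cdots n$.
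\end{theorem}

\begin{remark}
Our proof of Theorem~\ref{Thm1} keeps two ideas from \cite{Defant}: the comparison with the longest cycle of a random permutation, and a ballot condition (there called \emph{quarantine}) together with its probability. In \cite{Defant}, these ideas are applied to an auxiliary statistic, the depth of $\pi$ with $0$ appended. That statistic is analyzed through a dynamical system on ordered set partitions, and a separate probabilistic argument compares its mean with $\mathcal D_n$. We avoid all of this by following a factorization of $\pi$ itself through one pass. We also replace a series of iterated integrals with a one-step recurrence, which is the source of the better constant.

The proof of Theorem~\ref{Thm2} in \cite{Defant} is a double induction with three cases. It uses the Decomposition Lemma of \cite{DefantCounting}, monotonicity along the left weak order, and the fact that the identity has the largest fertility. We use none of these. Our proof is a direct injection, as requested in \cite[Section~4.2]{Defant}. \hspace*{\fill}$\lozenge$
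\end{remark}

\section{Average Depth}

\subsection{Preliminary Results}

A \emph{factor} of a permutation is a string of adjacent entries, and $|B|$ is the length of $B$. Call a word \emph{capped} if it is empty or ends with its largest entry. By \eqref{EqRec}, every word of the form $s(U)$ is capped. Both bounds rest on the following observation.

\begin{lemma}\label{LemPass}
Let $B$ be a capped factor of $\pi$ with last entry $m$. At the moment $m$ is pushed, the output has a capped suffix $B'$ that contains every entry of $B$ except $m$.
\end{lemma}

\begin{proof}
Let $Um$ be the longest capped factor of $\pi$ ending at $m$; it contains $B$. Just before $Um$ is read, the stack is empty or its top entry exceeds $m$. Hence $U$ is processed as it would be on an empty stack, and reading $m$ pops exactly the entries of $U$ that remain. Take $B'=s(U)$.
\end{proof}

\subsection{Lower Bound}

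\begin{lemma}\label{LemLower}
If $\pi\in S_n$ has a capped factor $B$ to the left of the entry $a$, then $\sd(\pi)>|B|-a$.
\end{lemma}

\begin{proof}
Since $a$ is read after $B$, Lemma~\ref{LemPass} gives a capped factor of $s(\pi)$ of length at least $|B|-1$ to the left of $a$. Iterating, at least $|B|-t$ entries precede $a$ in $s^t(\pi)$. When $t=\sd(\pi)$, exactly $a-1$ entries do.
\end{proof}

Let $\alpha_m$ be the expected length of the longest cycle of a uniformly random bijection $[m]\to[m]$. The ratio $\alpha_m/m$ converges, and $\lambda$ is by definition its limit \cite{Golomb,SheppLloyd}. Cutting a permutation after each \emph{right-to-left maximum} (an entry larger than all later entries) splits it into capped factors. Regarding these factors as cycles is Foata's classical bijection; its inverse writes each cycle with its maximum last and lists the cycles by decreasing maximum. So the longest capped factor of a uniformly random element of $S_m$ has expected length at least $\alpha_m$.

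\begin{proof}[Proof of the Lower Bound in Theorem~\ref{Thm1}]
Let $k=\lfloor\sqrt n\rfloor$, and write a uniformly random $\pi\in S_n$ as $PQ$ with $|Q|=k$. The relative order of $P$ is uniform. The least entry $a$ of $Q$ is the minimum of a uniform $k$-subset of $[n]$, so it has mean $(n+1)/(k+1)$. Applying Lemma~\ref{LemLower} to $a$ and a longest capped factor of $P$ gives
\[\mathcal D_n\geq\alpha_{n-k}-\frac{n+1}{k+1}=\lambda n+o(n).\qedhere\]
\end{proof}

\subsection{Upper Bound}

Say that a word $B$ \emph{dominates} a word $C$ if, for every $v$, the number of entries $\geq v$ in $B$ is at least the number in $C$. This is Defant's quarantine condition, and the next lemma takes the place of \cite[Lemma~2.10]{Defant}. Any of the four factors in it may be empty.

\begin{lemma}\label{LemUpper}
Suppose $\pi=ABCZ$, where $B$ is capped, $B$ dominates $C$, and $Z$ is increasing. Then $\sd(\pi)\leq|AB|$.
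\end{lemma}

\begin{proof}
We induct on $|AB|$. If $B$ is empty, then so is $C$. In that case either $\pi=Z$ is already sorted, or we can move the last entry of $A$ into $B$. So assume $B$ has a last entry $m$. By domination, $m$ exceeds every entry of $C$.

Write $s(\pi)=A'B'C'Z'$ as follows: $A'B'$ is the output at the moment $m$ is pushed, with $B'$ the capped suffix from Lemma~\ref{LemPass}; $C'$ is what is output while $C$ is read; and $Z'$ is the rest. We have $|A'B'|<|AB|$ because $m$ is not in $A'B'$.

While $C$ is read, $m$ stays in the stack. Thus $C'$ contains only entries of $C$, and it omits the largest of them, which no entry of $C$ can pop. Passing from $C$ to $C'$ therefore lowers the number of entries $\geq v$ by at least one, unless that number was already zero. Passing from $B$ to $B'$ lowers it by at most one. So $B'$ dominates $C'$.

Finally, $Z'$ is obtained by merging the increasing stack with the increasing input $Z$, so it is increasing. By induction, $\sd(\pi)\leq1+|A'B'|\leq|AB|$.
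\end{proof}

\begin{example}
Here $A$ is empty throughout, and bars separate $B$, $C$, and $Z$:
\[2537\,|\,461\,|\ \longmapsto\ 235\,|\,4\,|\,167\ \longmapsto\ 23\,|\,|\,14567\ \longmapsto\ 2\,|\,|\,134567\ \longmapsto\ |\,|\,1234567.\]
The bound $\sd(2537461)\leq4$ is attained. \hspace*{\fill}$\lozenge$
\end{example}

\begin{proof}[Proof of the Upper Bound in Theorem~\ref{Thm1}]
Let $b(\pi)$ be the least value of $|AB|$ over all factorizations $\pi=ABC$ in which $B$ is capped and dominates $C$. This depends only on the relative order of $\pi$. Let $\beta_n$ be its mean over $S_n$. Lemma~\ref{LemUpper} and the choice $A=\pi$ give $\mathcal D_n\leq\beta_n\leq n$.

Write a uniformly random $\pi\in S_n$ as $LnR$. Prepending $Ln$ to a factorization of $R$ shows that $b(\pi)\leq|Ln|+b(R)$. If $Ln$ dominates $R$, then even $b(\pi)\leq|Ln|$. Given $|R|=k$, let $p_{n,k}$ be the probability that $Ln$ does not dominate $R$. This event depends only on the set of entries of $R$, which is independent of their relative order. Since $|R|$ is uniform on $\{0,\ldots,n-1\}$, we get
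\begin{equation}\label{EqBeta}
\beta_n\leq\frac{n+1}{2}+\frac1n\sum_{k=0}^{n-1}p_{n,k}\,\beta_k.
\end{equation}

To estimate $p_{n,k}$, start a walk at $0$ and go through the values $n-1,\ldots,1$, stepping up for those in $L$ and down for those in $R$. Domination fails exactly when the walk visits $-2$. For $k\leq n/2$, the walk ends above $-2$, so the reflection principle gives
\[p_{n,k}=\binom{n-1}{k-2}\Big/\binom{n-1}{k}=\frac{k(k-1)}{(n-k)(n-k+1)}\]
(compare \cite[Lemma~2.11]{Defant}). Hence $p_{n,k}\leq q(k/n)$ for all $k$, where $q(x)=x^2/(1-x)^2$ for $x\leq1/2$ and $q(x)=1$ for $x\geq1/2$.

Let $\beta=\limsup\beta_n/n\leq1$. For each $\gamma>\beta$, there is a constant $c\geq0$ with $\beta_k\leq\gamma k+c$ for all $k$. Substitute this into \eqref{EqBeta} and divide by $n$; up to $O(1/n)$, the last term is bounded by a Riemann sum for $\gamma xq(x)$. Letting $n\to\infty$ and then $\gamma\to\beta$, we find
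\[\beta\leq\frac12+\beta\left(\int_0^{1/2}\frac{x^3}{(1-x)^2}\,dx+\int_{1/2}^1x\,dx\right)=\frac12+\beta\left(\frac52-3\log2\right).\]
This rearranges to $\beta\leq1/(6\log2-3)$.
\end{proof}

\subsection{Convergence}

Theorem~\ref{Thm1} is now proved. This subsection, which is not used elsewhere, shows that Lemma~\ref{LemLower} also yields Zhang's theorem. As in \cite{Zhang}, the plan is to bound the lower limit from below by an average over permutations of one fixed size.

\begin{proposition}[Zhang \cite{Zhang}]
The sequence $\mathcal D_n/n$ converges.
\end{proposition}

\begin{proof}
We use West's rule \cite[Lemma~4.2.2]{West}, which is immediate from the stack: if $x>y$, then $x$ precedes $y$ in $s(\pi)$ exactly when $\pi$ has a subsequence $x,c,y$ with $c>x$.

Fix $k\geq1$, and let $\pi\in S_n$ with $n>k$. Call the $k$ largest entries \emph{large} and the others \emph{small}. Let $\tau=\tau_1\cdots\tau_k$ be the subsequence of large entries, and put $d=\sd(\tau)\leq k$. By the rule, the large entries of $s^t(\pi)$ form $s^t(\tau)$. Let $N$ be the number of small entries preceding $\tau_d$ in $\pi$, with $N=0$ if $d=0$. Let $a$ be the least entry after $\tau_k$, with $a=n$ if there is none. We claim that $\sd(\pi)\geq N-a$. This is trivial in the two degenerate cases, so we exclude them.

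A large entry $x$ that precedes a smaller large entry $y$ in $s^t(\pi)$ also precedes $a$ there. This is clear for $t=0$. For $t>0$, the rule gives a subsequence $x,c,y$ of $s^{t-1}(\pi)$ with $c>x$; by induction $c$ precedes $a$, and we apply the rule to $x,c,a$. Consequently, for $0\leq t<d$, the greatest entry $m_t$ preceding $a$ in $s^t(\pi)$ is large. The rule gives $m_0>\cdots>m_{d-1}$, so some $m_t$ is not among $\tau_1,\ldots,\tau_{d-1}$. At least $N$ small entries precede this $m_t$ in $\pi$, and by the rule they still do in $s^t(\pi)$. The prefix of $s^t(\pi)$ ending at $m_t$ is capped, so Lemma~\ref{LemLower} gives $\sd(\pi)\geq\sd(s^t(\pi))\geq N-a$.

Now take $\pi$ uniformly at random. The set of positions of the large entries is independent of $\tau$, so $N$ has mean $\mathcal D_k(n-k)/(k+1)$. For $j\leq n-k$, we have $a>j$ exactly when $1,\ldots,j$ all precede $\tau_k$, which has probability $k/(k+j)$. So $a$ has mean $o(n)$, and $\liminf_n\mathcal D_n/n\geq\mathcal D_k/(k+1)$. Take the upper limit as $k\to\infty$.
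\end{proof}

\section{Fertility Monotonicity}

In this section, a \emph{tree} is a decreasing binary plane tree: the vertices are distinct integers, each vertex has at most one left child and at most one right child, and children are smaller than their parents. The \emph{subtree at $v$} consists of $v$ and its descendants. The \emph{postorder} of a tree is the postorder of its left subtree, followed by that of its right subtree, followed by the root. Thus the subtree at $v$ occupies a capped factor of the postorder ending at $v$.

If $\sigma=LmR$ with $m$ largest, let $T(\sigma)$ be the tree with root $m$, left subtree $T(L)$, and right subtree $T(R)$. This is the standard bijection from $S_n$ to the trees on $[n]$. By induction, the vertices of the subtree of $T(\sigma)$ at $v$ are the entries of the longest factor of $\sigma$ whose maximum is $v$. By \eqref{EqRec}, the postorder of $T(\sigma)$ is $s(\sigma)$. So the fertility of a permutation is the number of trees having it as their postorder, as is well known (see \cite[Chapter~8]{Bona}).

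The \emph{profile} of a tree is the function $\theta$ that assigns to each vertex $v$ the set $\theta(v)\subseteq\{\text{left},\text{right}\}$ of sides on which $v$ has a child. Our injection changes the postorder from $\sigma$ to $s(\sigma)$ and keeps the profile. Given $\theta$, define the \emph{weight} of a set or word $X$ by
\[w(X)=\sum_{x\in X}\bigl(1-|\theta(x)|\bigr).\]
Call a set of vertices of a tree \emph{closed} if it contains the children of all its members. If the tree has profile $\theta$ and $X$ is closed, then $w(X)$ counts vertices minus edges in the forest induced on $X$. Therefore
\begin{equation}\label{EqWeight}
\text{a nonempty closed set has weight at least $1$, and a whole tree has weight $1$.}
\end{equation}

The next lemma adapts the classical decoding of \L ukasiewicz words (reverse Polish notation). Its first assertion is equivalent to the fact that a member of a fiber of $s$ is determined by its ascent tops and descent tops. That fact appears in Defant's recent paper \cite{DefantFibers}, which describes each fiber by a matroid.

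\begin{lemma}\label{LemDecode}
Let $\pi\in S_n$, and let $\theta$ assign a subset of $\{\mathrm{left},\mathrm{right}\}$ to each entry. At most one tree has postorder $\pi$ and profile $\theta$. Such a tree exists if $w(\pi)=1$ and every entry of $\pi$ ends a capped factor of positive weight.
\end{lemma}

\begin{proof}
Scan $\pi$ from left to right, keeping a list of trees whose postorders concatenate to the part already scanned. On reaching $v$, remove the last $|\theta(v)|$ trees from the list, attach them in order below $v$ on the sides in $\theta(v)$, and append the result. Any tree with postorder $\pi$ and profile $\theta$ is rebuilt by this procedure, since the subtrees at the children of $v$ come immediately before $v$. This proves uniqueness.

For existence, suppose the procedure has succeeded up to $v$. We must check that the list has at least $|\theta(v)|$ trees and that the roots of the last $|\theta(v)|$ are smaller than $v$. Let $Uv$ be a capped factor of positive weight, so $w(U)\geq|\theta(v)|$. For some $j\geq0$, the word $U$ consists of the postorders of the last $j$ trees, possibly preceded by a proper suffix of the postorder of one more tree. The rest of that tree is nonempty and closed, so the suffix has weight at most $0$ by \eqref{EqWeight}. Hence $j\geq w(U)\geq|\theta(v)|$. The roots of these $j$ trees lie in $U$, so they are smaller than $v$. The procedure therefore runs to the end, when the number of trees in the list is $w(\pi)=1$.
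\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Let $Y$ be a tree with postorder $\sigma$, and compute weights with its profile $\theta$. Fix $v\in[n]$, and let $F$ be the longest factor of $\sigma$ whose maximum is $v$. For $x$ in $F$, the subtree of $Y$ at $x$ occupies a factor of $\sigma$ that contains $x$ and has no entry above $v$. By maximality, that factor lies within $F$. So the entries of $F$ form a closed set in $Y$, and $w(F)\geq1$.

The entries of $F$ are also the vertices of the subtree of $T(\sigma)$ at $v$. They therefore form a capped factor of $s(\sigma)$ ending at $v$. Since $v$ was arbitrary and $w([n])=1$, Lemma~\ref{LemDecode} gives a unique tree $\Phi(Y)$ with postorder $s(\sigma)$ and profile $\theta$. The same lemma says that $\sigma$ and $\theta$ determine $Y$. So $\Phi$ is injective, which proves the inequality.

The identity is fixed by $s$, so it gives equality. For any other $\sigma$, we show that $T(\sigma)$, which has postorder $s(\sigma)$, is not in the image of $\Phi$. Write $\sigma=\sigma'(m+1)\cdots n$, where $\sigma'\in S_m$ is nonempty and does not end in $m$. In $T(\sigma)$, no vertex greater than $m$ has two children. Now let $Y$ have postorder $\sigma$. In a postorder, the root is last, and a right child or an only child is immediately followed by its parent. But $m$ is immediately followed in $\sigma$ by a smaller entry. So $m$ has a parent in $Y$ with two children, and this parent is greater than $m$. Thus $Y$ and $T(\sigma)$ have different profiles, and $\Phi(Y)\neq T(\sigma)$.
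\end{proof}

\begin{example}
Let $\sigma=34125$, so $s(\sigma)=31245$. The tree $Y=T(34512)$ has postorder $\sigma$. In it, $1$ and $3$ are leaves, $2$ and $4$ have only left children, and $5$ has two children. Scanning $31245$ with this profile attaches $1$ below $2$, then $2$ below $4$, and finally $3$ and $4$ below $5$. So $\Phi(Y)=T(35124)$, and indeed $s(35124)=31245$. \hspace*{\fill}$\lozenge$
\end{example}

Let $\rev$ reverse a permutation, and put $\revstack=s\circ\rev$. The same argument settles \cite[Conjecture~4.2]{Defant}.

\begin{corollary}
If $\sigma\in S_n$, then $|\revstack^{-1}(\sigma)|\leq|\revstack^{-1}(\revstack(\sigma))|$. The two sides agree exactly when $\sigma=12\cdots n$.
\end{corollary}

\begin{proof}
Since $\rev$ is a bijection, the two sides are $|s^{-1}(\sigma)|$ and $|s^{-1}(\revstack(\sigma))|$. The identity is fixed by $\revstack$. The mirror image of $T(\sigma)$ is $T(\rev(\sigma))$, whose postorder is $\revstack(\sigma)$. The proof of Theorem~\ref{Thm2} used only the vertex sets of the subtrees of $T(\sigma)$ and the number of children of each vertex. Mirroring preserves both, so that proof applies with $T(\rev(\sigma))$ in place of $T(\sigma)$.
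\end{proof}

\section{Future Directions}

\subsection{Average Depth}
Zhang's computation and Theorem~\ref{Thm1} place $\lim\mathcal D_n/n$ between $0.724$ and $0.863$. We do not know its value, which Defant \cite[Conjecture~4.1]{Defant} predicts is between $0.77$ and $0.81$. We applied Lemma~\ref{LemUpper} only to factorizations of the initial permutation. Applying it after a few passes, when capped factors have had time to merge, might lower the upper bound.

\subsection{Fertility Monotonicity}
Our injection concerns preimages under a single pass. It would be interesting to know whether profiles can also be used to compare fibers of the iterates $s^t$. Such comparisons could bear on B\'ona's conjecture, discussed in \cite{Defant}, that $|\{\pi\in S_n:\sd(\pi)\leq t\}|$ is log-concave in $t$.

\end{document}
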